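\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{lemma}[theor]{\sc Lemma}
\newtheorem*{conj}{\sc Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newtheorem{rem}[theor]{\sc Remark}

\DeclareMathOperator{\ML}{MLdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{CC}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{center}
{\Large\sc Maximum likelihood degrees with a data zero, and the Huh--Sturmfels inductive formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}\small
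{\sc Abstract.} Huh and Sturmfels conjectured that the maximum likelihood degree of a projective variety is the sum of two smaller numbers: the ML degree of a coordinate hyperplane section, and the number of critical points for data whose corresponding entry is zero. We disprove this conjecture. It fails for a smooth quadric threefold and for a determinantal model with structural zeros, and its error is unbounded for smooth surfaces.

We replace it with an exact identity for all varieties. The missing terms are ML degrees of certain subvarieties of the hyperplane section, with positive multiplicities determined by local Euler obstructions. This gives a necessary and sufficient condition for the conjectured formula. The condition holds for matrices and tensors of bounded (border) rank. The identity extends to ML bidegrees.
\end{quote}

\tableofcontents

\section{Introduction}\label{sintro}

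{\bf The Huh--Sturmfels conjecture.} Let $p_0,\ldots,p_n$ be the coordinates on the complex projective space $\PP^n$, let $p_+$ be their sum, and put $\cH:=\{p_0\cdots p_np_+=0\}$. A data vector $u\in\C^{n+1}$ defines the likelihood function
$$\ell_u:=\prod\nolimits_i(p_i/p_+)^{u_i}.$$
The {\it ML degree} of an irreducible variety $X\subset\PP^n$, $X\not\subset\cH$, is the number of critical points of $\ell_u$ on $\sm X\setminus\cH$ for generic $u$. Here $\sm$ denotes the smooth part.

If the last outcome is never observed, then $u_n=0$, and the data are not generic. Denote by $\ML(X|_{u_n=0})$ the number of critical points on $\sm X\setminus\cH$ for a generic vector with $u_n=0$. Such a vector is also a data vector for the hyperplane $H:=\{p_n=0\}\cong\PP^{n-1}$, so it is natural to look for the remaining critical points on $X\cap H$.

\begin{conj}[{\cite[Conjecture 3.19]{hs}}]
If $X$ and $X\cap H$ are reduced, irreducible, and not contained in their respective arrangements $\cH$, then
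$$\ML X=\ML(X\cap H)+\ML(X|_{u_n=0}).\eqno{(*)}$$
\end{conj}

Gross and Rodriguez \cite{gr} used critical points of these two kinds to bound ML degrees from below. Two other general conjectures of \cite{hs} have been decided. The bound by the signed Euler characteristic was disproved in \cite{bw}, and the involution conjecture was proved in \cite{mrww}.

We call the left hand side of $(*)$ minus the right hand side the {\it defect} of $X$.

\begin{theor}\label{thcounter}
The conjecture is false. Each of the following varieties satisfies its assumptions.

1. The smooth quadric $p_0p_4=(p_1-p_0)^2+(p_2-p_0)^2+(p_3-p_0)^2$ in $\PP^4$ has defect $1$.

2. For every $k\geq1$, some smooth surface of degree $k+2$ in $\PP^3$ has defect $k$.

3. The variety of singular $5\times5$ matrices with $p_{11}=p_{12}=p_{21}=0$, regarded as a hypersurface in $\PP^{21}$, has positive defect with respect to $H=\{p_{22}=0\}$.
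\end{theor}

\vspace{1ex}

{\bf The missing terms.} We work in the torus
$$T:=\PP^n\setminus\{p_0\cdots p_{n-1}p_+=0\}\cong(\C^*)^n$$
with the coordinates $x_i:=p_i/p_+$, $0\leq i<n$. The remaining ratio $p_n/p_+$ is the regular function $f:=1-x_0-\cdots-x_{n-1}$ on $T$. Put
$$V:=X\cap T,\qquad Y:=V\cap\{f=0\},\qquad d:=\dim X.$$
For a closed irreducible $Z\subset Y$, we write $\ML Z$ for the ML degree of its closure in $H$.

Let $\Eu_Z$ be the local Euler obstruction of $Z$ \cite{mac}, extended by zero. These functions form a basis of the group of constructible functions, so the following definition makes sense.

\begin{defin}\label{defm}
The {\it multiplicities} $m_Z$ of the closed irreducible subvarieties $Z\subset Y$ are the integers, almost all zero, such that
$$(-1)^{d-1}\Eu_V|_Y=\sum\nolimits_Z m_Z\,(-1)^{\dim Z}\Eu_Z.$$
\end{defin}

\begin{theor}\label{thmain}
Let $X\not\subset\cH$ be any irreducible variety. Then all $m_Z$ are nonnegative, and the following holds.

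1. We have $\ML X=\ML(X|_{u_n=0})+\sum_Z m_Z\ML Z$.

2. Let generic data tend to a vector $(u,0)$ with generic $u\in\C^n$. Then no critical point leaves the torus $T$. Exactly one tends to each critical point of $\ell_{(u,0)}$ on $\sm V$, exactly $m_Z$ tend to each critical point of $\ell_{(u,0)}$ on $\sm Z$, and there are no other limits.
\end{theor}

Under the assumptions of the conjecture, $Y$ is a reduced irreducible Cartier divisor on $V$. Hence $V$ is smooth at a generic point of $Y$, and $m_Y=1$. The defect is therefore
$$\sum\nolimits_{Z\subsetneq Y}m_Z\ML Z\;\geq\;0.\eqno{(**)}$$

\vspace{1ex}

{\bf When the conjectured formula holds.} We say that a point of $T$ has {\it no vanishing subsums} if no nonempty set of its coordinates adds up to zero. Every point with positive coordinates has this property.

\begin{theor}\label{thcrit}
Let $X$ satisfy the assumptions of the conjecture.

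1. The formula $(*)$ holds if and only if every $Z\subsetneq Y$ with $m_Z>0$ is preserved by a subtorus of $T$ of positive dimension.

2. Let $y\in Y$ have no vanishing subsums. Then $(*)$ fails if $\Eu_V(y)\ne\Eu_Y(y)$. It also fails if $X$ is smooth at $y$ and tangent to $H$ there.

3. The formula $(*)$ holds for curves. It also holds for every $GL_a$-invariant variety $X\subset\PP(\C^a\otimes\C^b)$, $a\geq2$, and every coordinate hyperplane $H$.
\end{theor}

Part 3 covers matrices of bounded rank and tensors of bounded border rank, that is, the Zariski closures of mixtures of independence models. Theorem \ref{thcounter}.3 shows that the formula can break down when one applies it repeatedly to such a model.

\vspace{1ex}

{\bf Bidegrees.} For a closed irreducible $Z\subsetneq(\C^*)^k$, let $b_i(Z)$ be the number of pairs $(x,u)$ such that

-- the point $x\in\sm Z$ lies in a given generic affine subspace of codimension $i$;

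-- the vector $u\in\C^k$ lies in a given generic affine subspace of dimension $i$;

-- the invariant form $w_u:=\sum_j u_j\,dx_j/x_j$ vanishes on $T_xZ$.

\noindent Embed $U:=V\setminus Y$ in $(\C^*)^{n+1}$ by $(x,f)$. The numbers $b_i(U)$ are the coefficients of the {\it ML bidegree} of $X$, and $b_0(U)=\ML X$. For bidegrees, the exception for torus invariant subvarieties disappears.

\begin{theor}\label{thbideg}
If $X\ne\PP^n$, then $b_i(U)=b_i(V)+\sum_Z m_Z\,b_i(Z)$ for all $i$.

Under the assumptions of the conjecture, the equalities $b_i(U)=b_i(V)+b_i(Y)$ hold for all $i$ if and only if $\Eu_V|_Y=\Eu_Y$. For smooth $V$, this happens if and only if $Y$ is smooth.
\end{theor}

\begin{rem}
The proofs are short, and their ingredients are known.

1. The number of zeros of a generic invariant form is a weighted Euler characteristic by \cite{fk} and \cite{huh}. See \cite{bw} and \cite{rw} for applications to ML degrees of singular varieties. When $V$ and $Y$ are both smooth, $(*)$ follows at once from \cite{huh} and additivity of the Euler characteristic.

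2. The multiplicities come from a limit formula of Ginsburg \cite{gin}, whose construction was applied to likelihood geometry in \cite{mrww}. Limits of critical points under a linear perturbation of a function are described in similar terms in \cite{mrw}.

3. The hyperplanes of data over which critical points leave the torus are studied in \cite{huh}, \cite{sv} and \cite{est}. Lemma \ref{lproper} is a variant of those results, in which one unit is allowed to vanish.
\end{rem}

\vspace{1ex}

{\bf The structure of the paper.} Section \ref{sconormal} states the results that we quote. In Section \ref{slimit} we prove Theorems \ref{thmain} and \ref{thbideg}, except for the last claim of the latter. Section \ref{stangent} computes the multiplicity of a tangency, and deduces that claim together with Theorems \ref{thcrit} and \ref{thcounter}. Section \ref{sdisc} lists some questions.

\section{Conormal cycles}\label{sconormal}

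{\bf Zeros of invariant forms.} The forms $w_u$ identify $T^*T$ with $T\times\C^n$. For a closed irreducible $Z\subset T$, its conormal variety $\Lambda_Z$ is the closure of
$$\{(x,u)\;:\;x\in\sm Z,\ w_u|_{T_xZ}=0\}.$$
It is irreducible of dimension $n$. Let $g(Z)$ be the degree of the projection $\Lambda_Z\to\C^n$, which is zero if the projection is not dominant.

The part of $\Lambda_Z$ over a proper closed subset of $Z$ has dimension less than $n$. So, for generic $u$, the form $w_u$ has $g(Z)$ zeros on $\sm Z$, and none of them lies in that subset. Since $w_u=d\log\ell_{(u,0)}$, we obtain
\begin{equation}\label{eqg}
g(V)=\ML(X|_{u_n=0}),\qquad g(Z)=\ML Z\quad\mbox{for }Z\subset Y.
\end{equation}

\vspace{1ex}

{\bf Quoted results.} The characteristic cycle $\Ch$ is the isomorphism from constructible functions to conic Lagrangian cycles that sends $(-1)^{\dim Z}\Eu_Z$ to $\Lambda_Z$. We use the following facts.

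\vspace{1ex}

(A) {\it Euler obstructions} \cite{mac}, \cite{bs}, \cite{kas}, \cite{dub}. The number $\Eu_Z(z)$ depends only on the analytic germ $(Z,z)$. It equals $1$ at smooth points. It does not change if we multiply the germ by a disc, or replace it with a normal slice to the Whitney stratum of $z$. For an isolated hypersurface singularity of dimension $c\geq1$, it equals $1+(-1)^{c-1}\mu'$, where $\mu'$ is the Milnor number of a generic hyperplane section. For $c=1$, the number $\mu'$ is the multiplicity of the curve minus one.

\vspace{1ex}

(B) {\it The limit formula} \cite[Theorem 3.2]{gin}. Let $f$ be a regular function on a smooth variety $M$, and let $\varphi$ be a constructible function on $M\setminus\{f=0\}$. Take the closure in $T^*M\times\C$ of the cycle
$$\{(x,\ \xi-s\,df/f,\ s)\;:\;(x,\xi)\in\Ch(\varphi),\ s\in\C\}.$$
The divisor of the function $s$ on this closure is the characteristic cycle of the extension of $\varphi$ by zero.

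This is stated in \cite{gin} for direct images of regular holonomic $D$-modules. The form above follows by linearity, because the direct image under an open embedding and the extension by zero define the same constructible function.

\vspace{1ex}

(C) {\it Degree zero} \cite[Theorem 1.11]{est}. If $g(Z)=0$, then $Z$ is preserved by a subtorus of positive dimension.

The converse is clear: a generic invariant form is nonzero on the invariant vector field of such a subtorus.

\vspace{1ex}

(D) {\it Gauss--Bonnet for bidegrees} \cite{mrww}. Let $Z\subsetneq(\C^*)^k\subset\PP^k$ be closed in the torus and irreducible, and let $c_*$ be MacPherson's transformation. Then
$$c_*\bigl((-1)^{\dim Z}\Eu_Z\bigr)=\sum\nolimits_i(-1)^i\,b_i(Z)\,[\PP^i]\in H_\bullet(\PP^k).$$

\section{The likelihood correspondence near a data zero}\label{slimit}

{\bf Critical points stay in the torus.} Write a data vector as $(u,s)\in\C^n\times\C$, so that $d\log\ell_{(u,s)}=w_u+s\,df/f$. The set
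$$\cL^\circ:=\{(x,u,s)\;:\;x\in\sm V\setminus Y,\ (w_u+s\,df/f)|_{T_xV}=0\}$$
is a vector bundle of rank $n+1-d$ over $\sm V\setminus Y$. Its closure $\cL\subset T\times\C^{n+1}$ is thus irreducible of dimension $n+1$. The projection $\pi:\cL\to\C^{n+1}$ has degree $\ML X$.

\begin{lemma}\label{lproper}
The map $\pi$ is proper over the complement $\Omega$ of finitely many hyperplanes, none of which is $\{s=0\}$.
\end{lemma}

\begin{proof}
Let $N$ be the normalization of the closure of $\cL$ in $(\PP^1)^n\times\C^{n+1}$. The points of $N$ that do not lie over $T$ are those where some $x_i$ equals $0$ or $\infty$. They form a finite union of prime divisors. For such a divisor $E$, put $a_i:=\ord_Ex_i$ and $b:=\ord_Ef$. At least one $a_i$ is nonzero.

The rational 1-form $\theta:=\sum_iu_i\,dx_i/x_i+s\,df/f$ vanishes identically on $\cL^\circ$, because every tangent vector to $\cL^\circ$ projects to a tangent vector to $V$. Hence it vanishes on $N$.

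A generic point of $E$ is a smooth point of both $N$ and $E$. Let $\tau$ be a local equation of $E$ there. Since the functions $u_i$ and $s$ are regular on $N$, we have
$$0=\theta=\Bigl(\sum\nolimits_ia_iu_i+bs\Bigr)\frac{d\tau}{\tau}+(\mbox{a regular form}).$$
So $E$ projects into the hyperplane $\sum_ia_iu_i+bs=0$, which differs from $\{s=0\}$.

Let $\Omega$ be the complement of these hyperplanes. Then $\pi^{-1}(\Omega)$ is closed in $(\PP^1)^n\times\Omega$, and therefore proper over $\Omega$.
\end{proof}

\vspace{1ex}

{\bf Proof of Theorem \ref{thmain}.} I. By Definition \ref{defm}, we have the identity of functions
\begin{equation}\label{eqfun}
(-1)^d\Eu_U=(-1)^d\Eu_V+\sum\nolimits_Zm_Z(-1)^{\dim Z}\Eu_Z,
\end{equation}
where $\Eu_U$ is extended by zero. Apply (B) with $M=T$ and $\varphi=(-1)^d\Eu_U$. The closure in (B) is $\cL$, so the divisor of $s$ on $\cL$ equals
\begin{equation}\label{eqdiv}
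\Lambda_V+\sum\nolimits_Zm_Z\Lambda_Z.
\end{equation}
This divisor is effective, because $s$ is regular. Thus $m_Z\geq0$.

\vspace{1ex}

II. Over $\Omega$, the map $\pi$ is proper, and $\pi_*[\cL]=\ML X\cdot[\Omega]$. By the projection formula \cite[Proposition 2.3(c)]{ful}, the direct image of the divisor \eqref{eqdiv} is $\ML X$ times the nonempty irreducible divisor $\Omega\cap\{s=0\}$. Hence
$$\ML X=g(V)+\sum\nolimits_Zm_Z\,g(Z).$$
Together with \eqref{eqg}, this proves Part 1.

\vspace{1ex}

III. For generic $u$, the point $(u,0)$ lies in $\Omega$. Moreover, near $u$ every component $\Lambda_W$ of \eqref{eqdiv} is an unramified (possibly empty) covering of $\C^n$, lying over $\sm W$, and these coverings are disjoint.

The fiber $\pi^{-1}(u,0)$ is therefore finite. It consists of the zeros of $w_u$ on $\sm V$, and on those $\sm Z$ for which $m_Z>0$. By properness, the preimage of a small ball around $(u,0)$ is a disjoint union of neighborhoods of these points, each finite over the ball. By the projection formula, the degree of each neighborhood is the coefficient in \eqref{eqdiv} of the component passing through it. This proves Part 2. $\hfill\square$

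\vspace{1ex}

{\bf Proof of Theorem \ref{thbideg}.} The standard compactification of $T$ has homogeneous coordinates
$$(1:x_0:\cdots:x_{n-1})=(p_+:p_0:\cdots:p_{n-1}),$$
so it is the original $\PP^n$. The embedding $U\subset(\C^*)^{n+1}$ extends to a linear embedding $\PP^n\subset\PP^{n+1}$. We may thus apply $c_*$ to \eqref{eqfun}, and evaluate every term by (D). Comparing the coefficients of $[\PP^i]$ gives the stated identity.

Under the assumptions of the conjecture, it follows that
$$b_i(U)-b_i(V)-b_i(Y)=\sum\nolimits_{Z\subsetneq Y}m_Z\,b_i(Z).$$
All terms on the right are nonnegative, and $b_{\dim Z}(Z)=\deg Z>0$. So these differences all vanish exactly when $m_Z=0$ for every $Z\subsetneq Y$, that is, when $\Eu_V|_Y=\Eu_Y$. The claim about smooth $V$ follows from Lemma \ref{ltangent} below. $\hfill\square$

\section{Tangencies}\label{stangent}

In this section, $X$ satisfies the assumptions of the conjecture.

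\vspace{1ex}

{\bf The multiplicity of a tangency.} Since $X\cap H$ is reduced, a point of $Y\cap\sm V$ is singular on $Y$ exactly when $H$ is tangent to $X$ there.

\begin{lemma}\label{ltangent}
Let $Z$ be an irreducible component of $\sing Y$ that meets $\sm V$. Then $m_Z$ is the number $\mu'$ of a normal slice of $Y$ at a generic point of $Z$. In particular, $m_Z\geq1$.
\end{lemma}

\begin{proof}
Put $c:=\dim Y-\dim Z\geq1$. Choose a Zariski open set that meets $Z$, on which $V$ and $Z$ are smooth, $\sing Y=Z$, and $\Eu_Y$ is constant along $Z$. A normal slice of $Y$ at a generic point of $Z$ is an isolated hypersurface singularity of dimension $c$. By (A), on our open set we have
$$\Eu_V|_Y=1=\Eu_Y+(-1)^c\mu'\,\Eu_Z.$$
Multiply by $(-1)^{d-1}$ and compare with the restriction of Definition \ref{defm} to this set. Uniqueness of the expansion gives $m_Z=\mu'$.

The equation of the slice has order at least two, and so does its restriction to a hyperplane. Thus $\mu'\geq1$.
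\end{proof}

A point has ML degree $1$. So if $V$ is smooth and $Y$ has isolated singularities, then $(**)$ gives
\begin{equation}\label{eqisol}
\mbox{defect of }X=\sum\nolimits_{y\in\sing Y}\mu'(Y,y).
\end{equation}

\vspace{1ex}

{\bf Proof of Theorem \ref{thcrit}.} 1. This follows from $(**)$, \eqref{eqg} and (C).

\vspace{1ex}

2. In both cases, some $Z\subsetneq Y$ with $m_Z>0$ contains $y$. In the first case this follows from Definition \ref{defm}, and in the second from Lemma \ref{ltangent}.

Suppose that $Z$ is preserved by a one-parameter subgroup $t\mapsto(t^{a_0},\ldots,t^{a_{n-1}})$ with some $a_j\ne0$. Since $f$ vanishes on $Z$, we get $\sum_it^{a_i}y_i=1$ for all $t$. The coefficient of $t^{a_j}$ is then a vanishing subsum of $y$, which is a contradiction. By Part 1, the formula $(*)$ fails.

\vspace{1ex}

3. If $X$ is a curve, then $Y$ is a point, and the sum $(**)$ is empty.

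For an invariant variety, denote the coordinates by $p_{ij}$ and assume that $H=\{p_{11}=0\}$. Let $\gamma_t\in GL_a$ add $t$ times the second row to the first one. At every $y\in Y$ we have $p_{21}\ne0$, so the curve $t\mapsto\gamma_ty$ is transversal to $H$.

The map $H\times\C\to\PP^n$, $(h,t)\mapsto\gamma_th$, is thus biholomorphic near $(y,0)$. Since $\gamma_t$ preserves $X$, this map identifies the germ of $Y\times\C$ with that of $V$. By (A), we get $\Eu_V|_Y=\Eu_Y$, so $m_Z=0$ for all $Z\subsetneq Y$. $\hfill\square$

\vspace{1ex}

{\bf Proof of Theorem \ref{thcounter}.} 1. The quadratic form has rank $5$, and its restriction to $H$ has rank $3$. So $X$ is smooth, and $X\cap H$ is a reduced irreducible cone. Its vertex $(1:1:1:1:0)$ lies in $T$ and is an ordinary double point, with $\mu'=1$. By \eqref{eqisol}, the defect is $1$.

\vspace{1ex}

2. The polynomial
$$G:=p_0(p_1-p_0)^{k+1}-(p_2-p_0)^{k+2}$$
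defines a reduced irreducible curve $C\subset H$. Its only singular point is $y=(1:1:1:0)\in T$, of multiplicity $k+1$.

Let $X:=\{G+p_3F=0\}$ for a generic form $F$ of degree $k+1$. By Bertini's theorem, $X$ is smooth outside $C$. It is smooth along $\sm C$, because $C$ is its hyperplane section, and at $y$, because $F(y)\ne0$. By \eqref{eqisol}, the defect is $k$.

\vspace{1ex}

3. We use a theorem of Frobenius \cite{fro}. Suppose that the nonzero entries of an $N\times N$ matrix are independent variables, and that the matrix has no zero submatrix of size $j\times(N-j)$ with $0<j<N$. Then its determinant is an irreducible polynomial. In our case all zeros lie in one $2\times2$ block, so $X$ and $X\cap H$ are reduced and irreducible.

Consider the matrix
$$y=\begin{pmatrix}0&0&1&1&1\\0&0&1&1&1\\1&1&2&1&1\\1&1&1&2&1\\1&1&1&1&2\end{pmatrix}.$$
Its lower right $4\times4$ minor equals $-3$, and its left and right kernels are spanned by $e_1-e_2$. So the differential of the determinant at $y$ is
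$$-3(dp_{11}-dp_{12}-dp_{21}+dp_{22}).$$
On the space $p_{11}=p_{12}=p_{21}=0$, it restricts to $-3\,dp_{22}$. Hence $X$ is smooth at $y$ and tangent to $H$ there. The other $21$ coordinates of $y$ are positive, so $y\in Y$ has no vanishing subsums. By Theorem \ref{thcrit}.2 and $(**)$, the defect is positive. $\hfill\square$

\begin{exa}
Here is a check that does not use Theorem \ref{thmain}. Let $X\subset\PP^4$ be generic among the quadrics tangent to $H$ at $(1:1:1:1:0)$.

The threefold $V$ is a nondegenerate quadric in $(\C^*)^4$, so $\chi(V)=-2^4$. The surface $Y$ is a quadric cone minus five smooth conics, any two of which meet in two points, so $\chi(Y)=3-10+20=13$. The function $\Eu_Y$ equals $0$ at the vertex and $1$ elsewhere on $Y$. The degree zero part of (D) now gives
$$\ML X=16+13=29,\qquad\ML(X\cap H)=12,\qquad\ML(X|_{u_4=0})=16.$$
The defect is $29-28=1$, in agreement with \eqref{eqisol}.
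\end{exa}

\section{Discussion}\label{sdisc}

{\bf Several data zeros.} Lemma \ref{lproper} relies on the fact that a single coordinate $p_n/p_+$ is a regular function of the others. Suppose that two entries $u_{n-1}$ and $u_n$ vanish. Then the residue argument no longer prevents $p_{n-1}/p_+$ and $p_n/p_+$ from tending to infinity with a bounded sum. We do not compute this contribution. For which zero patterns does it vanish on matrices of bounded rank?

\vspace{1ex}

{\bf Determinantal models with structural zeros.} We have shown only that the defect in Theorem \ref{thcounter}.3 is positive. Its exact value depends on the Euler obstructions of determinants with prescribed zero entries. Can the multiplicities $m_Z$ be read off the bipartite graph of the nonzero entries?

\end{document}
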